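\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lieg}{\mathfrak{g}}
\newcommand{\Lieh}{\mathfrak{h}}
\newcommand{\Lies}{\mathfrak{s}}
\newcommand{\Liet}{\mathfrak{t}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gu}{G_{\operatorname{unip}}}
\newcommand{\orbit}{\mathcal{O}}

\title{A short proof of the greedy open-orbit criterion\\ for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

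\begin{abstract}
Lapid showed that a greedy procedure along a stable flag decides whether a representation of a connected
solvable group has an open orbit, and that it yields a generic vector of minimum support together with the
torus part of its stabilizer. We give a short proof of the full theorem. The induction step reduces to two
inclusions between subsets of a line. It involves neither the unipotent elements of the stabilizers nor their
identity components, and it is the same in all characteristics.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A rational representation of an algebraic group is called prehomogeneous if one of its orbits is open.
For reductive groups there is a classical theory \cite{SK}. For connected solvable groups, Lapid \cite{L}
recently gave a greedy test for prehomogeneity, and applied it to the rigidity of components of Lusztig's
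nilpotent varieties. (See \cite{LM,LS} for later work on these components.)
Our aim is to simplify the proof of his main theorem.

Let $K$ be an algebraically closed field of characteristic exponent $p\ge1$, let $G$ be a connected solvable
linear algebraic group over $K$, and let $U$ be a rational $G$-module of dimension $N$. Fix a $G$-stable
complete flag
\[
U=F_0\supset F_1\supset\dots\supset F_N=0
\]
and a maximal torus $T$. For each $k$ pick a $T$-eigenvector $e_k\in F_{k-1}\setminus F_k$, of weight $\chi_k$.
The quotient $U_k=U/F_k$ has the basis $e_1,\dots,e_k$, and the support of a vector is the set of indices of
its nonzero coordinates.

The procedure builds a vector of zeros and ones, one coordinate at a time. At step $k$ it tries the value $0$,
and keeps it if the resulting vector has an open orbit in $U_k$. Failing that, it takes the value $1$ and
declares $k$ \emph{active}. It \emph{aborts} as soon as the weights at the active indices become $\Z$-dependent.

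Write $\Gu$ for the unipotent radical of $G$. The \emph{$p$-saturation} of a subgroup $\Lambda$ of
$X^*(T)=X^*(G)$ is the group of all $\chi$ such that $p^r\chi\in\Lambda$ for some $r\ge0$.

\begin{theorem}[{Lapid \cite[Theorem 1.1]{L}}]\label{thm:main}
If the procedure aborts at step $k$, then $G$ has no open orbit in $U_k$, and hence none in $U$.
If it does not abort, let $\Phi$ be the set of active indices. Then the vectors with support $\Phi$ lie in an
open orbit $\orbit\subset U$, and the following hold for every $x\in\orbit$.
\begin{enumerate}
\item\label{it:image} The image of the stabilizer $G_x$ in $G/\Gu\simeq T$ is the joint kernel of the
characters $\chi_j$, $j\in\Phi$.
\item\label{it:lattice} The $p$-saturation of $\langle\chi_j:j\in\Phi\rangle$ is the group of characters of $G$
that are trivial on $G_x$. In particular, it is the same for all flags.
\item\label{it:min} $\#\supp x\ge\#\Phi$. Thus $\#\Phi$ is the minimum size of the support of a vector in $\orbit$.
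\item\label{it:codim} The orbit $\Gu\cdot x$ has codimension $\#\Phi$ in $U$.
\end{enumerate}
\end{theorem}

Lifting orbits through one-dimensional quotients is an established method for Borel subgroups. See
B\"urgstein--Hesselink \cite{BH}, Goodwin's test for dense orbits \cite{G1}, and his minimal representatives
\cite{G2,GH}. At each step, the stabilizer $H$ of the vector built so far acts by affine maps on the line of its
lifts. The proof in \cite[Lemmas 2.1 and 2.3]{L} studies this action through the translations induced by the
unipotent elements of $H$. They form a closed subgroup of the additive group, which is all of it, or zero, or
(in positive characteristic) finite and nonzero. Each possibility is then matched with the behavior of the
procedure, using semidirect decompositions of the stabilizers and a comparison of identity components.
The last possibility needs an argument of its own.

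We bypass this analysis by looking at the $H$-orbit $Z$ of the origin of the line, merely as a set, and at the
group $C$ of linear parts of $H$. These are exactly the two objects that the procedure tests: a step is active
when $Z$ is finite, and it aborts when $C$ is finite as well. By induction all of $C$ is realized by elements
fixing the origin, so that
\[
H\cdot s\subset Cs+Z\qquad\text{and}\qquad CZ\subset Z.
\]
The first inclusion settles the aborted steps and the second settles the other active steps. Nothing about the
action on the line is needed at an inactive step.

We keep from \cite{L} the procedure, the induction along the flag (with an equivalent hypothesis on the
stabilizer) and the concluding dimension counts. The remark that only finitely many scalars preserve a finite
set with a nonzero element also occurs there, in the proof of \cite[Lemma 2.1(3)]{L}, where it is applied to the
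exceptional finite groups of translations. No result of \cite{L} is assumed.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:group}. Section~\ref{sec:compl}, which is not needed for the
proof, contains some remarks and treats the infinitesimal procedure by the same method.

\section{The group-level criterion}\label{sec:group}

\subsection{Notation and standard facts}

All groups, including stabilizers and kernels, are taken with their reduced structure.
We use the following textbook facts \cite{B}.

We have $G=T\ltimes\Gu$. Let $q\colon G\to T$ be the projection. Every character $\chi$ of $G$ satisfies
$\chi=\chi\circ q$, and this identifies $X^*(G)$ with $X^*(T)$. In particular, $G$ acts on $e_k\in U_k$ by $\chi_k$.

An orbit $H\cdot x$ of an algebraic group $H$, connected or not, is locally closed of dimension
$\dim H-\dim H_x$. The image of a homomorphism $f$ defined on $H$ is closed, of dimension $\dim H-\dim\ker f$.
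For an orbit in a vector space it is therefore equivalent to be open, to be dense, or to have full dimension,
and there is at most one such orbit.

For $x\in U_k$ put $\Lambda_x=\langle\chi_j:j\in\supp x\rangle$. The stabilizer $T_x$ is the joint kernel of
$\Lambda_x$ in $T$, and
\begin{gather}
\dim T-\dim T_x=\rk\Lambda_x,\label{eq:rank}\\
\{\chi\in X^*(T):\chi(T_x)=1\}\text{ is the $p$-saturation of }\Lambda_x.\label{eq:sat}
\end{gather}
Both are seen by choosing coordinates $t_i$ on $T$ in which $\Lambda_x$ has a basis
$t_1^{d_1},\dots,t_r^{d_r}$. If the $\chi_j$, $j\in A$, are $\Z$-independent, then by \eqref{eq:rank} they map $T$
onto $(K^\times)^A$, so the vectors with support $A$ form a single $T$-orbit.

\subsection{Affine actions on a line}

\begin{lemma}\label{lem:line}
Let a group $H$ act on $K$ by affine maps $h\cdot s=\chi(h)s+h\cdot0$. Let $S\subset H$ be a subgroup that fixes
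$0$ and satisfies $\chi(S)=\chi(H)$. Assume that the orbit $H\cdot0$ is finite.
\begin{enumerate}
\item If $\chi(S)$ is finite, then every $H$-orbit is finite.
\item If $\chi(S)$ is infinite, then $H$ fixes $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $H\cdot s\subset\chi(S)s+H\cdot0$. For the second, if $z\in H\cdot0$ then
$\chi(S)z=S\cdot z\subset H\cdot0$ is finite, so $z=0$.
\end{proof}

\subsection{The procedure and its correctness}

\begin{definition}[{\cite[Definition 2.2]{L}}]\label{def:greedy}
Start with $\Phi_0=\emptyset$. At step $k=1,\dots,N$, put $\Phi_k=\Phi_{k-1}$ if $\sum_{j\in\Phi_{k-1}}e_j$ has
an open $G$-orbit in $U_k$. If it does not, call $k$ \emph{active}, put $\Phi_k=\Phi_{k-1}\cup\{k\}$, and
\emph{abort} if the family $(\chi_j)_{j\in\Phi_k}$ is $\Z$-dependent.
\end{definition}

We say that step $k$ is \emph{completed} if it is reached and does not abort; step $0$ counts as completed.
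In this case $(\chi_j)_{j\in\Phi_k}$ is $\Z$-independent, and we set
\[
v_k=\sum_{j\in\Phi_k}e_j\in U_k.
\]
In \cite{L} the test at step $k$ may be made on any vector with support $\Phi_{k-1}$. This is the same test,
as these vectors form one $T$-orbit.

\begin{proposition}\label{prop:step}
If step $k$ is completed, then $G\cdot v_k$ is open in $U_k$ and $q(G_{v_k})=T_{v_k}$.
If step $k$ aborts, then $U_k$ has no open orbit.
\end{proposition}

\begin{proof}
This is trivial for $k=0$. Let $k\ge1$ be a step that is reached, and put
\[
H=G_{v_{k-1}},\qquad S=T_{v_{k-1}},\qquad\chi=\chi_k.
\]
By induction $G\cdot v_{k-1}$ is open in $U_{k-1}$ and $q(H)=S$. Hence $\chi(H)=\chi(S)$.

The lifts of $v_{k-1}$ to $U_k$ are the vectors $x_s=\sum_{j\in\Phi_{k-1}}e_j+se_k$, $s\in K$. The group $H$
permutes them, we have $h\cdot x_s=\chi(h)se_k+h\cdot x_0$, and $S$ fixes $x_0$. Identifying $x_s$ with $s$, we
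get an action as in Lemma~\ref{lem:line}. Since $G_{x_s}\subset H$,
\[
\dim G\cdot x_s=(\dim G-\dim H)+(\dim H-\dim G_{x_s})=k-1+\dim H\cdot x_s.
\]
Therefore
\begin{equation}\label{eq:open}
G\cdot x_s\text{ is open in }U_k\iff H\cdot x_s\text{ is infinite}.
\end{equation}
In particular, $k$ is active if and only if $H\cdot x_0$ is finite. Also, the kernel of $\chi$ on $S$ is
$T_{x_1}$, so by \eqref{eq:rank} the group $\chi(S)$ is finite if and only if
$(\chi_j)_{j\in\Phi_{k-1}\cup\{k\}}$ is $\Z$-dependent. We go through the possible outcomes of the step.

\emph{The index $k$ is not active.} Then $v_k=x_0$ has an open orbit by definition. Applying $q$ to
$S\subset G_{v_k}\subset H$ gives $q(G_{v_k})=S=T_{v_k}$.

\emph{The step aborts.} Then $H\cdot x_0$ and $\chi(S)$ are finite. By Lemma~\ref{lem:line} and
\eqref{eq:open}, no $x_s$ has an open orbit. But an open orbit in $U_k$ would project onto the dense orbit
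$G\cdot v_{k-1}$, and so it would contain some $x_s$.

\emph{The index $k$ is active and the step is completed.} Then $v_k=x_1$, the orbit $H\cdot x_0$ is finite, and
$\chi(S)$ is infinite. By Lemma~\ref{lem:line}, $H$ fixes $x_0$, so $h\cdot v_k=x_{\chi(h)}$ for $h\in H$.
Thus $G\cdot v_k$ is open by \eqref{eq:open}, and
\[
q(G_{v_k})=q(\{h\in H:\chi(h)=1\})=\{t\in S:\chi(t)=1\}=T_{v_k}.\qedhere
\]
\end{proof}

\subsection{Consequences -- generic stabilizer and minimum support}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An open orbit in $U$ projects onto a dense orbit in each $U_k$, so Proposition~\ref{prop:step} gives the
assertion about an aborted run. Suppose that step $N$ is completed, and put $\Phi=\Phi_N$ and $v=v_N$.
The orbit $\orbit=G\cdot v$ is open, and it contains $T\cdot v$, which is the set of vectors with support $\Phi$.

Let $x\in\orbit$. The stabilizers $G_x$ and $G_v$ are conjugate and $T$ is commutative, so
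\[
q(G_x)=q(G_v)=T_v.
\]
This is part \ref{it:image}. It shows that a character of $G$ is trivial on $G_x$ exactly when it is trivial on
$T_v$, so part \ref{it:lattice} follows from \eqref{eq:sat} and the uniqueness of the open orbit.

Next, $T_x=q(T_x)\subset q(G_x)=T_v$. By \eqref{eq:rank} we get
$\#\supp x\ge\rk\Lambda_x\ge\rk\Lambda_v=\#\Phi$, which is part \ref{it:min}.

Finally, the restriction of $q$ to $G_x$ has kernel $(\Gu)_x$ and image $T_v$. Hence
\begin{align*}
\dim G\cdot x-\dim\Gu\cdot x&=(\dim G-\dim\Gu)-(\dim G_x-\dim(\Gu)_x)\\
&=\dim T-\dim T_v=\#\Phi.
\end{align*}
As $\dim G\cdot x=N$, this is part \ref{it:codim}.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Further remarks}

\begin{remark}
The first $k$ steps constitute the procedure for $U_k$. By Theorem~\ref{thm:main}, step $k$ is therefore
completed if and only if $U_k$ is prehomogeneous, and then $\#\Phi_k$ is the codimension of a generic
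$\Gu$-orbit in $U_k$. So the course of the procedure is determined by the flag, whatever the choice of $T$ and
of the $e_k$.
\end{remark}

\begin{remark}
The information on unipotent elements obtained along the way in \cite{L} can be read off afterwards.
Since $q(G_{v_k})=T_{v_k}\subset G_{v_k}$, we have $G_{v_k}=T_{v_k}\ltimes(\Gu)_{v_k}$.
Moreover, $T_{v_k}$ is a maximal diagonalizable subgroup of $G_{v_k}$, because $q$ is injective on
diagonalizable subgroups. In the notation of the proof of Proposition~\ref{prop:step}, it follows that
$H\cdot x_0=(H\cap\Gu)\cdot x_0$. The group $H\cap\Gu$ acts on the line through a closed group of translations,
so this orbit is either finite or the whole line. Thus $k$ is inactive precisely when $H\cap\Gu$ is transitive
on the line, as in \cite[Lemma 2.3(1)]{L}.
\end{remark}

\begin{example}
At an aborted step $H$ need not fix any point of the line. Let $K$ have characteristic $p>0$, and let $G$ be the
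group of transformations of $K^4$ generated by the matrices $\operatorname{diag}(tu^{-1},tu^{-p},t,t)$,
$t,u\in K^\times$, and the maps
\[
(y_1,y_2,y_3,y_4)\mapsto(y_1,\ y_2,\ y_3+ay_1-a^py_2,\ y_4+ay_1),\qquad a\in K.
\]
For the standard basis, the first three steps give $v_3=(1,1,0)$. Its stabilizer acts on the last coordinate by
all the maps $s\mapsto cs+a$ with $c\in\mathbb{F}_p^\times$ and $a\in\mathbb{F}_p$. This is the situation treated
separately in \cite[Lemmas 2.1(3) and 2.3(4)]{L}. Here it falls under the first part of Lemma~\ref{lem:line},
like any other aborted step.
\end{example}

\subsection{The infinitesimal procedure}

Let $\Lieg$ and $\Liet$ be the Lie algebras of $G$ and $T$, and write $\Lieg_x$ and $\Liet_x$ for the
annihilators of a vector $x$. For $x\in U_k$, the condition $\Lieg\cdot x=U_k$ means that the orbit of $x$ is open
and its orbit map is separable \cite{B}. The infinitesimal procedure \cite[Definition 2.11]{L} is obtained from
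Definition~\ref{def:greedy} by testing this condition instead of openness, and by aborting when the
differentials $d\chi_j\in\Liet^*$, $j\in\Phi_k$, are linearly dependent. In this subsection $\Phi_k$, $v_k$ and
$x_s$ refer to that procedure.

\begin{proposition}[{cf.\ \cite[Proposition 2.12]{L}}]
If the infinitesimal procedure completes step $k$, then $\Lieg\cdot v_k=U_k$, and its first $k$ steps agree with
those of Definition~\ref{def:greedy}. If it aborts at step $k$, then $U_k$ has no open separable orbit.
\end{proposition}

\begin{proof}
We argue by induction, carrying along the equality $dq(\Lieg_{v_k})=\Liet_{v_k}$ for completed steps.
The case $k=0$ is trivial. Put $\Lieh=\Lieg_{v_{k-1}}$, $\Lies=\Liet_{v_{k-1}}$ and $\chi=\chi_k$.
Then $\Lies$ is the joint kernel in $\Liet$ of the $d\chi_j$, $j\in\Phi_{k-1}$, and $d\chi(\Lieh)=d\chi(\Lies)$.
The space $\Lieg\cdot x_s$ maps onto $U_{k-1}$ with kernel $\Lieh\cdot x_s$. So it equals $U_k$ if and only if
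$\Lieh\cdot x_s\ne0$.

If $\Lieh\cdot x_0\ne0$, then $k$ is not active, $v_k=x_0$, and we apply $dq$ to
$\Lies\subset\Lieg_{v_k}\subset\Lieh$. Otherwise $k$ is active and $X\cdot x_s=s\,d\chi(X)e_k$ for $X\in\Lieh$.
If $d\chi(\Lies)=0$, the step aborts and $\Lieh\cdot x_s=0$ for all $s$. Since an open orbit would contain some
$x_s$, there is no separable one. If $d\chi(\Lies)\ne0$, the step is completed with $v_k=x_1$ and
$\Lieh\cdot v_k\ne0$, and $dq$ maps $\Lieg_{v_k}=\Lieh\cap\ker d\chi$ onto $\Lies\cap\ker d\chi=\Liet_{v_k}$.

Finally, if step $k$ is completed, then $U_k$ has an open orbit and this orbit is separable. Hence the two tests
agree on $U_k$, and by Proposition~\ref{prop:step} the group-level procedure does not abort at step $k$ either.
\end{proof}

\end{document}
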